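\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\title{A short proof of McIntosh's theorems on harmonic maps and generalised Jacobi varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gr}{Gr_{k,n+1}}
\newcommand{\PU}{\mathbb{P}U_{n+1}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\maketitle

\section{Introduction.}

Many harmonic tori in symmetric spaces can be built from an algebraic curve and a linear flow of line bundles over it: see \cite{Hit} for $S^3$ and \cite{McI1,McI2} for $\CP^n$. In \cite{McI} McIntosh put this construction into a geometric form which extends to targets of higher rank. From a real curve $X$ with a function $\lambda$ of degree $n+1$ he obtains a composite
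\[
\varphi:\R^{2k}\stackrel{\gamma}{\longrightarrow}J'_R\stackrel{\psi}{\longrightarrow}\Gr ,
\]
where $J'_R$ is the real part of a generalised Jacobi variety, $\gamma$ is a homomorphism and $\Gr$ is the Grassmannian of $k$-planes in $\C^{n+1}$. His main theorem says that $\varphi$ is pluri-harmonic, and non-conformal in each complex coordinate. A companion theorem says the same of certain maps into $\PU$. The purpose of this note is to give a short, direct proof of both.

The proof in \cite{McI} goes through loop groups. A unitary basis of sections is used to generate a module over $\C[\lambda,\lambda^{-1}]$, and pairing with the dual module gives a loop of matrices. This loop is shown to frame $\varphi$ and, after a gauge transformation, to satisfy the extended frame criterion for harmonicity. Non-conformality is a separate computation, whose last step is referred to \cite{McI1}. The necessary facts about non-speciality, positivity and orthogonality are also taken from \cite{McI1,McI2}. The argument is then repeated for $\PU$. The later survey \cite{McI3} refers back to \cite{McI} for proofs, and I know of no other proof in this generality.

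To see how the frame can be avoided, take $k=1$. Then $\varphi$ is spanned by the vector of values, over $\lambda=1$, of a function $v$ on $X$ with exponential singularities at a double zero $P$ and a double pole $Q$ of $\lambda$. Instead of giving this vector unit length, we make the leading coefficient of $v$ at $Q$ equal to $1$. Let $w$ be the component of $\del v/\del\bar z$ orthogonal to $\varphi$. Its leading coefficient at $Q$ is constant too, so $\del/\del z$ lowers the order of the pole at $Q$ of both functions. Counting poles now shows that, over $\lambda=1$,
\[
\del v/\del z\in\varphi^\perp,\qquad \del w/\del z\in\varphi ,
\]
and the harmonic map equation follows in one line. Comparing one more pair of leading coefficients gives the Hopf differential. For general $k$ there is a pair $v_j,w_j$ for each double pole and nothing else changes. The maps into $\PU$ need no second construction, because their graphs are the Grassmannian maps belonging to the function $\lambda^2$.

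The ingredients have a long history. The functions are Baker--Akhiezer functions \cite{Kri}, and normalising them at an essential singularity is a standard device, used in the two-point case in \cite{DubKN}. Such functions have been combined with the residue theorem, without a zero curvature representation, by Mironov \cite{Mir} for minimal Lagrangian surfaces in $\CP^2$ and by Krichever and Nekrasov \cite{KriN} for sigma models with target a sphere or a projective space. Section 2 reproves facts known from \cite{McI1,McI2,McI}; the vanishing statement in it is classical (cf.\ \cite{Fay}, Chapter VI). The lines spanned by $v_j$ and $w_j$ occur in McIntosh's proof of non-conformality, and describing harmonicity through the second fundamental forms of $\varphi$ and $\varphi^\perp$ is the point of view of \cite{BurW}. What is added here is lemma \ref{lem:structure}, which lets these two functions carry the entire proof, and the passage from $\lambda$ to $\lambda^2$.

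Section 2 expresses $\gamma$ and the Hermitian structure in terms of functions on $X$, and section 3 states and proves the two theorems. Beyond the standard description of generalised Jacobians \cite{Ser}, the algebraic geometry we assume is the Riemann--Roch theorem, the residue theorem, and the fact that sections of a non-special line bundle extend when the bundle is deformed.

\subsection{Spectral data.}
\label{sec:data}

Let $X$ be a compact connected Riemann surface of genus $g$ with an anti-holomorphic involution $\rho$. Let $\lambda$ be a rational function on $X$ of degree $n+1\geq 2$, with ramification divisor $R$, such that $\lambda\circ\rho=\bar\lambda^{-1}$. We assume that the curve $C=\{|\lambda|=1\}\subset X$ contains no ramification point and is fixed pointwise by $\rho$.

Gluing together the points $O_1,\ldots,O_{n+1}$ over $\lambda=1$ gives a singular curve $X'$, whose group of degree zero line bundles is the generalised Jacobi variety $J'$. As in \cite{McI}, put
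\begin{align*}
J'_R&=\{L'\in J': L'\otimes\overline{\rho_*L'}\simeq\caO_{X'}\},\\
N'&=\{\caL'\in Pic(X'):\caL'\otimes\overline{\rho_*\caL'}\simeq\caO_{X'}(R)\}.
\end{align*}
The data is completed by a choice of $\caL'\in N'$.

\smallskip\noindent
{\bf Notation.} For a function $u$ we write $u^*=\overline{u\circ\rho}$, and $(u)=(u)_0-(u)_\infty$ for its divisor. On $\R^{2k}=\C^k$ we write $\del_m=\del/\del z_m$ and $\dbar_m=\del/\del\bar z_m$. A map defined on $\C^k$ is pluri-harmonic if it is harmonic along every holomorphic curve.

\section{The flow on the generalised Jacobi variety.}
\label{sec:flow}

Every line bundle over $X'$ has the form $\caO_{X'}(D)$ for a divisor $D$ avoiding the $O_i$. Two such divisors give the same bundle exactly when they differ by the divisor of a rational function equal to $1$ at every $O_i$ (see \cite{Ser}). In particular $D$ can be moved off any finite set, so we may write
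\[
\caL'=\caO_{X'}(\Delta+(\lambda)_\infty)
\]
with $\Delta$ disjoint from $\lambda^{-1}\{0,1,\infty\}$. The divisor of $d\lambda/\lambda$ is $R-(\lambda)_0-(\lambda)_\infty$. Hence $\caL'\in N'$ if and only if there is a rational function $f$ such that
\begin{equation}
\label{eq:omega}
\omega=f\,\frac{d\lambda}{\lambda}\ \text{ has divisor }\ \Delta+\rho_*\Delta,
\qquad f(O_i)=1\ \text{ for all } i.
\end{equation}
It follows that $\deg\Delta=g-1$.

Choose distinct zeroes $P_1,\ldots,P_k$ of $\lambda$ and a local coordinate $\zeta_j$ centred at each $P_j$. Then $\eta_j=\zeta_j^*$ is a coordinate centred at $Q_j=\rho(P_j)$. Set
\[
P=P_1+\ldots+P_k,\qquad Q=Q_1+\ldots+Q_k.
\]
By definition $\gamma:\C^k\to J'_R$ is the real homomorphism for which $\del_j\gamma(0)$ is the $\zeta_j$-derivative at $P_j$ of the Abel map $p\mapsto\caO_{X'}(p-P_j)$.

To make this explicit, say that a meromorphic function $u$ on the complement of the points $P_j,Q_j$ has {\em type} $z\in\C^k$ if each of the local functions
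\begin{equation}
\label{eq:type}
\tilde u=e^{-z_j/\zeta_j}u\ \text{ near } P_j,\qquad
\tilde u=e^{\bar z_j/\eta_j}u\ \text{ near } Q_j
\end{equation}
extends meromorphically across the point in question. Orders and Laurent expansions of $u$ at these points will always mean those of $\tilde u$. If $u$ and $v$ have type $z$ then $v^*$ has type $-z$, so $uv^*$ is a rational function, with divisor $(u)+\rho_*(v)$.

The exponentials in (\ref{eq:type}) are transition functions for a degree zero line bundle over $X'$, and this bundle is $\gamma(z)$. Indeed, it depends homomorphically on $z$, and it lies in $J'_R$ because $*$ reverses type. Moreover the Abel image of the point $\zeta_j=t$ has transition function $1-t/\zeta_j$ about $P_j$, which agrees with $e^{-t/\zeta_j}$ to first order in $t$.

For a divisor $A$ supported over $\lambda=0,\infty$ define the vector space
\[
H(A)=H_z(A)=\{u\text{ of type } z:\ (u)+\Delta+A\geq 0\}.
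\]
For $u\in H(A)$ let $\hat u\in\C^{n+1}$ be the column vector with entries $u(O_i)$. Note that
\[
\lambda H(A)=H(A+(\lambda)_\infty-(\lambda)_0),\qquad \widehat{\lambda u}=\hat u.
\]
Let $\caL_z$ be the pullback of $\caL'\otimes\gamma(z)$ to $X$, so that $\Gamma(\caL_z)=H((\lambda)_\infty)$. The canonical trivialisation of \cite{McI} restricts a section of $\caL_z$ to the points $O_i$ and identifies the fibres there by means of $\caL'\otimes\gamma(z)$. In our terms it is the map $u\mapsto\hat u$, up to a common scalar.

\subsection{Positivity and orthogonality.}

The reality conditions enter through the sign of $f$.

\begin{lem}
\label{lem:sign}
The function $f$ in (\ref{eq:omega}) is positive on $C$, away from its zeroes and poles.
\end{lem}
{\bf Proof.} The functions $f$ and $f^*$ have the same divisor and agree at $O_1$, so they are equal and $f$ is real on $C$. At a point of $C$ the order of $f$ is the multiplicity of $\Delta+\rho_*\Delta$, which is even. So $f$ does not change sign along a component of $C$. Each component covers the unit circle and therefore contains some $O_i$, where $f=1$. $\Box$

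\smallskip
Give $\C^{n+1}$ its standard Hermitian inner product, and put
\[
V=H(Q),\qquad W=H((\lambda)_\infty-P).
\]

\begin{lem}
\label{lem:split}
For every $z\in\C^k$:
\begin{enumerate}
\item[(a)] $\dim H(A)=\deg A$ whenever $A\geq 0$; in particular $H(0)=0$;
\item[(b)] $u\mapsto\hat u$ is an isomorphism from $H((\lambda)_\infty)$ to $\C^{n+1}$;
\item[(c)] $H((\lambda)_\infty)=V\oplus W$, and the images $\hat V,\hat W$ are orthogonal.
\end{enumerate}
\end{lem}
{\bf Proof.} (a) If $u\in H(0)$ then $uu^*\omega$ is a holomorphic differential on $X$. Stokes' theorem on $\{|\lambda|\leq 1\}$ gives
\[
0=\int_C uu^*\omega=i\int_C f|u|^2\,d\arg\lambda ,
\]
where $\arg\lambda$ increases along each component of $C$. By lemma \ref{lem:sign}, $u=0$. Now $H(0)$ is the space of sections of a line bundle of degree $g-1$, which by Riemann--Roch must have $H^1=0$. This persists after twisting by $A\geq0$, and Riemann--Roch gives the dimension.

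(b) If $\hat u=0$ then $u/(\lambda-1)\in H(0)=0$. Both spaces have dimension $n+1$.

(c) For $v\in V$ and $w\in W$ we have $(wv^*\omega)\geq-(\lambda)_\infty$. So $wv^*\omega/(\lambda-1)$ is holomorphic except for at most simple poles at the $O_i$, and the residue theorem gives $\sum_i w(O_i)\overline{v(O_i)}=0$. By (b) it follows that $V\cap W=0$. Finally $\dim V=k$, while $W$ is cut out of $H((\lambda)_\infty)$ by $k$ linear conditions. $\Box$

\subsection{Differentiating along the flow.}
\label{sec:diff}

Call a family $u(z)\in H_z(A)$ {\em smooth} if near each point of $X$ it becomes jointly smooth in $z$ and a local coordinate, after removing the exponential factor and multiplying by a fixed power of that coordinate.

Such families are supplied by a standard case of Grauert's base change theorem (\cite{GraR}, Chapter 10): {\em if $T$ is a complex manifold and $\caM$ is a holomorphic line bundle over $X\times T$ whose restriction to $X\times\{t_0\}$ has $H^1=0$, then every holomorphic section of that restriction extends holomorphically over $X\times T_0$ for some neighbourhood $T_0$ of $t_0$.} Apply this with $T=\C^{2k}$, treating $z$ and $\bar z$ in (\ref{eq:type}) as independent variables. By lemma \ref{lem:split}(a), for $A\geq0$ every element of $H_{z_0}(A)$ lies in a smooth family defined near $z_0$.

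By (\ref{eq:type}), $\del_m$ acts on the Laurent expansion at $P_m$ as $\del_m+\zeta_m^{-1}$, and $\dbar_m$ acts on the expansion at $Q_m$ as $\dbar_m-\eta_m^{-1}$. At every other point these operators just differentiate the coefficients. So a smooth family $u\in H(A)$ obeys two rules.
\begin{enumerate}
\item[(I)] $\del_mu\in H(A+P_m)$ and $\dbar_mu\in H(A+Q_m)$.
\item[(II)] Suppose $A$ has multiplicity $a$ at $Q_j$, and the leading term of $u$ there is $c\eta_j^{-a}$ with $c$ independent of $z$. Then $\del_mu\in H(A+P_m-Q_j)$, and the leading term of $\dbar_ju$ at $Q_j$ is $-c\eta_j^{-a-1}$.
\end{enumerate}

\section{Pluri-harmonic maps into $\Gr$ and $\PU$.}

We identify a $k$-plane with the orthogonal projection $\Pi$ onto it. This embeds $\Gr$ in the Euclidean space of Hermitian matrices, and the inner product $\Tr(AB)$ induces the invariant metric, which is unique up to scale. The tangent vectors at $\Pi$ are the Hermitian matrices which map the plane and its orthogonal complement into each other. The normal vectors are those which preserve the plane. Thus a map $\varphi$ from a Riemann surface with local coordinate $t$ is harmonic if and only if $\Pi_{t\bar t}$ preserves $\varphi$. It is (weakly) conformal at exactly those points where $\Tr(\Pi_t^2)=0$.

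\subsection{Maps into $\Gr$.}
\label{sec:Gr}

Suppose now that $P_1,\ldots,P_k$ are double zeroes of $\lambda$, and take $\zeta_j=\sqrt\lambda$. Then
\begin{equation}
\label{eq:double}
2P\leq(\lambda)_0,\qquad 2Q\leq(\lambda)_\infty,\qquad \lambda=\eta_j^{-2}\ \text{ near }Q_j.
\end{equation}
McIntosh's map $\varphi=\psi_{\caL'}\circ\gamma$ sends $z$ to the image of $\Gamma(\caL_z(-D_\infty))$ under the canonical trivialisation, where $D_\infty=(\lambda)_\infty-Q$. This space of sections is $V$, so by lemma \ref{lem:split}
\[
\varphi=\hat V,\qquad \varphi^\perp=\hat W .
\]
Let $\Pi(z)$ be the orthogonal projection onto $\varphi(z)$.

\begin{thm}[\cite{McI}, Theorem 1]
\label{th:Gr}
For any $\caL'\in N'$, the map $\varphi:\C^k\to\Gr$ is pluri-harmonic and satisfies
\begin{equation}
\label{eq:hopf}
\Tr(\del_l\Pi\,\del_m\Pi)=-2\delta_{lm}.
\end{equation}
In particular it is nowhere conformal as a function of any one coordinate $z_m$.
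\end{thm}

We first introduce the functions on which the proof rests. Since $\dim H(Q_j)=1$ and $H(0)=0$, there is a unique
\begin{equation}
\label{eq:v}
v_j\in H(Q_j)\quad\text{with leading term $\eta_j^{-1}$ at $Q_j$.}
\end{equation}
It is smooth in $z$, because locally it is a smooth family divided by its leading coefficient. The functions $v_1,\ldots,v_k$ form a basis of $V$. By rules (I) and (II), $\dbar_jv_j$ lies in $H(2Q_j)\subset V\oplus W$ and has leading term $-\eta_j^{-2}$. Let $w_j$ be its component in $W$. It is obtained by subtracting the combination of $v_1,\ldots,v_k$ whose value over $\lambda=1$ is $\Pi\dbar_j\hat v_j$, so it is smooth in $z$. Since $w_j$ vanishes on $P$ and differs from $\dbar_jv_j$ by an element of $H(Q)$, we have
\begin{equation}
\label{eq:w}
w_j\in H(Q+Q_j-P)\quad\text{with leading term $-\eta_j^{-2}$ at $Q_j$.}
\end{equation}

\begin{lem}
\label{lem:structure}
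For all $j$ and $m$,
\[
\begin{array}{ll}
\text{(a)}\ \ \lambda\,\del_mv_j\in W,\qquad\qquad & \text{(b)}\ \ \del_mw_j\in V,\\[2pt]
\text{(c)}\ \ \dbar_mv_j-\delta_{mj}w_j\in V,\qquad & \text{(d)}\ \ \dbar_mw_j-\delta_{mj}\lambda v_j\in W.
\end{array}
\]
\end{lem}
{\bf Proof.} We use (\ref{eq:double}) throughout. Rule (II), applied to (\ref{eq:v}) and (\ref{eq:w}), gives
\[
\lambda\,\del_mv_j\in\lambda H(P_m)\subset W,\qquad \del_mw_j\in H(Q-P+P_m)\subset V .
\]
For $m\neq j$ we have $Q_j+Q_m\leq Q$, so rule (I) gives
\[
\dbar_mv_j\in H(Q_j+Q_m)\subset V,\qquad \dbar_mw_j\in H(Q+Q_j+Q_m-P)\subset W .
\]
For $m=j$, part (c) is the definition of $w_j$. Finally, $\dbar_jw_j$ and $\lambda v_j$ both lie in $H((\lambda)_\infty+Q_j-P)$ and both have leading term $\eta_j^{-3}$ at $Q_j$, so their difference lies in $W$. $\Box$

\smallskip\noindent
{\bf Proof of Theorem \ref{th:Gr}.} Differentiate the identities $\Pi\hat v_j=\hat v_j$ and $\Pi\hat w_j=0$, and use (c) and (d) evaluated over $\lambda=1$. This gives
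\begin{equation}
\label{eq:dPi}
(\dbar_m\Pi)\hat v_j=\delta_{mj}\hat w_j,\qquad (\dbar_m\Pi)\hat w_j=-\delta_{mj}\hat v_j .
\end{equation}
Applying $\del_l$ to the first equation, we get
\[
(\del_l\dbar_m\Pi)\hat v_j=\delta_{mj}\,\del_l\hat w_j-(\dbar_m\Pi)\,\del_l\hat v_j .
\]
The first term on the right lies in $\varphi$ by (b). So does the second, since $\del_l\hat v_j\in\varphi^\perp$ by (a) and $\dbar_m\Pi$ maps $\varphi^\perp$ into $\varphi$. Hence every $\del_l\dbar_m\Pi$ preserves $\varphi$. Along a holomorphic curve $z(t)$ we have $\Pi_{t\bar t}=\sum_{l,m} z_l'\,\overline{z_m'}\,\del_l\dbar_m\Pi$, so $\varphi$ is pluri-harmonic.

By (\ref{eq:dPi}) the product $\dbar_l\Pi\,\dbar_m\Pi$ sends $\hat v_j$ to $-\delta_{lj}\delta_{mj}\hat v_j$, so its trace on $\varphi$ is $-\delta_{lm}$. Its trace on $\varphi^\perp$ equals the trace of the reversed product on $\varphi$, which is also $-\delta_{lm}$. Adding these and taking adjoints gives (\ref{eq:hopf}). $\Box$

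\smallskip\noindent
{\em Remarks.} 1. By (\ref{eq:hopf}), on a complex line with direction $(a_1,\ldots,a_k)$ the map $\varphi$ is conformal if $\sum a_m^2=0$ and nowhere conformal otherwise. This criterion is stated without proof in \cite{McI,McI3}.

\smallskip\noindent
2. Suppose instead that some $P_j$ is a zero of order $r\geq3$, with $\zeta_j^r=\lambda$. Then $\dbar_jw_j\in H(Q+2Q_j-P)\subset W$, so for this $j$ the term $\delta_{mj}\lambda v_j$ is absent from (d). The proof of pluri-harmonicity is unchanged, and $\varphi$ becomes conformal in $z_j$, as observed in \cite{McI}.

\subsection{Maps into $\PU$.}

Now suppose that $\lambda$ has simple zeroes $P_1,\ldots,P_{n+1}$. Take $k=n+1$ and $\zeta_j=\lambda$, so that $(\lambda)=P-Q$. Let $S_1,\ldots,S_{n+1}$ be the points over $\lambda=-1$. In this case $X'$ has two singular points, one made from the $O_i$ and one from the $S_i$, and $N'$ and $\gamma$ are defined using this curve. The description in section \ref{sec:flow} still applies. The only changes are that divisors must also avoid the $S_i$, and that a function giving an equivalence of divisors must also take a common non-zero value at the $S_i$. In particular $f(S_i)=c$ is independent of $i$.

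The space $\Gamma(\caL_z)=H(Q)$ now has two canonical trivialisations, which send $u$ to its vectors of values $u_O$ at the $O_i$ and $u_S$ at the $S_i$. McIntosh's map $\Psi_{\caL'}\circ\gamma$ is the projective change of frame between them, that is, the class $[U(z)]$ of the matrix defined by
\[
u_S=U(z)\,u_O\qquad\text{for all } u\in H_z(Q).
\]
(Other conventions for a change of frame give the inverse or the transpose, and these operations are isometries of $\PU$.) He uses only the first $n$ coordinates, so his theorem is the restriction of the following one to $z_{n+1}=0$.

\begin{thm}[\cite{McI}, Theorem 2]
\label{th:PU}
For any $\caL'\in N'$, the map $[U]:\C^{n+1}\to\PU$ is pluri-harmonic, and it is nowhere conformal as a function of any one coordinate $z_m$.
\end{thm}
{\bf Proof.} By lemma \ref{lem:sign}, $c>0$. Choose a rational function $h$ of $\lambda$, finite and non-zero at $0$ and $\infty$, with $h(1)=1$ and $h(-1)=c^{-1/2}$. Replacing $\Delta$ by $\Delta+(h)$ and $f$ by $hh^*f$ changes neither $\caL'$ nor $[U]$, so we may assume that $c=1$.

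The function $\lambda^2$ satisfies the hypotheses of section \ref{sec:data}, and (\ref{eq:omega}) holds for it with the same $\Delta$ and $f$. It has double zeroes at the $P_j$, and $\zeta_j$ is a square root of it. So section \ref{sec:Gr} applies to $\lambda^2$, with $V=H(Q)$ and $W=H(2Q-P)=\lambda V$. It yields a pluri-harmonic map $\varphi:\C^{n+1}\to Gr_{n+1,2n+2}$ with
\[
\varphi=\{(u_O,u_S):u\in V\},\qquad \varphi^\perp=\{(u_O,-u_S):u\in V\}.
\]
The orthogonality of these spaces gives $|u_O|=|u_S|$. Hence $U$ is well defined and unitary, $\varphi$ is its graph, and
\[
\Pi=\frac12\begin{pmatrix} I&U^{-1}\\ U&I\end{pmatrix}.
\]
Along a holomorphic curve, the statement that $\Pi_{t\bar t}$ preserves the graph reads $U^{-1}U_{t\bar t}=(U^{-1})_{t\bar t}\,U$, or equivalently
\[
(U^{-1}U_t)_{\bar t}+(U^{-1}U_{\bar t})_t=0 .
\]
The trace-free part of this is the harmonic map equation for $[U]$.

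For non-conformality put $B=U^{-1}\dbar_mU$. Then $\dbar_m\Pi$ sends $(x,Ux)$ to $\frac12(-Bx,UBx)$. By (\ref{eq:dPi}) its restriction to $\varphi$ has rank at most one. So the same is true of $B$, and therefore $(\Tr B)^2=\Tr(B^2)$. By (\ref{eq:hopf}) we also have $\Tr(B^2)=-2\,\Tr((\dbar_m\Pi)^2)=4$. The trace-free part $B_0$ of $B$, which represents $\dbar_m[U]$, thus satisfies
\[
\Tr(B_0^2)=\Tr(B^2)-\frac{(\Tr B)^2}{n+1}=\frac{4n}{n+1}\neq0 .
\]
So $[U]$ is nowhere conformal in $z_m$. $\Box$

\end{document}
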